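\documentclass{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Linear Statistics of Non-Hermitian Random Toeplitz Matrices\\ with Non-Analytic Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting law of linear eigenvalue statistics of $n\times n$ non-Hermitian Toeplitz matrices with i.i.d.\ real or complex diagonals. The test function may be any compactly supported $C^2$ function, or more generally a logarithmic potential. The entries are assumed to have all moments and a mildly regular law. The fluctuations have order $\sqrt n$. Their limit is a linear function of the main diagonal entry plus an independent, nondegenerate normal variable, whose variance depends on the entries only through their symmetry class and fourth moment. A special case is a central limit theorem for the log-determinant of random Toeplitz and Hankel matrices.
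\end{abstract}

\section{Introduction}

Our subject is the fluctuation of the spectrum of a large Toeplitz matrix with random diagonals and no Hermitian symmetry. We measure it by \textit{linear statistics}: given a function $f$ on the plane and a matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, we ask for the limiting law of $\sum_j f(\lambda_j)$ after centering and scaling.

The matrices are the following. Throughout, either $\K=\R$ and $\beta=1$, or $\K=\C$ and $\beta=2$.

\begin{definition}\label{def}
A $\K$-valued random variable $\xi$ is an \emph{admissible atom} if:
\begin{enumerate}
\item[(a)] all its moments are finite, $\E\xi=0$, $\E|\xi|^2=1$, and $\E\xi^2=0$ in case $\beta=2$;
\item[(b)] for some $C,c>0$ we have $\mathbf P(|\xi-w|\le t)\le Ct^c$ for all $w\in\C$, $t>0$;
\item[(c)] its law dominates a positive multiple of Lebesgue measure on some ball of $\K$.
\end{enumerate}
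If the $a_k$ are independent copies of $\xi$, we call $T_n=(n^{-1/2}a_{s-t})_{1\le s,t\le n}$ a \emph{random Toeplitz matrix}.
\end{definition}

Conditions (b) and (c) hold for every bounded, piecewise continuous density. By a \textit{test function} we mean a function
\begin{equation}\label{test}
f(\lambda)=\int\log|\lambda-z|\,d\tau(z),
\end{equation}
where $\tau$ is a finite signed measure with compact support. This covers all real $f\in C_c^2(\C)$, with $d\tau=(2\pi)^{-1}\Delta f\,d^2z$, and also $f(\lambda)=\log|\lambda-z_0|$.

For matrices with $n^2$ independent entries the question is well understood. Rider and Vir\'ag \cite{RV} treated the complex Ginibre ensemble. Kopel \cite{Ko}, following Tao and Vu \cite{TV}, wrote the statistic as an integral of log-determinants and swapped the entries for normal ones, assuming four matching moments. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2} removed the matching assumption.

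The theory of random Toeplitz matrices has mostly concerned the real symmetric model. Its limiting spectrum was found in \cite{BDJ,HM}. Central limit theorems for traces of powers are due to Chatterjee \cite{Ch} for normal entries and to Liu, Sun and Wang \cite{LSW} in general; see also \cite{AS}. Without Hermitian symmetry, traces of powers reach only analytic test functions, and one has to confront small singular values. These are studied for Toeplitz matrices in \cite{PSZ,Ma,OK}. We know of no earlier fluctuation theorem for $T_n$ with non-analytic test functions, even when the atom is normal.

The parameters of our limit law are read off from standard complex normal atoms. In that model $a_0$, $\bar a_0$ and the variables $|a_k|^2-1$ are orthonormal. For a real square integrable function $X$ of the $a_k$, put
\begin{equation}\label{param}
\begin{gathered}
b_n(X)=\frac{\E[X\bar a_0]}{\sqrt n},\qquad
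W_n(X)=\frac1n\sum_k\big(\E[X(|a_k|^2-1)]\big)^2,\\
V_n(X)=\frac1n\operatorname{Var}X-2|b_n(X)|^2-W_n(X).
\end{gathered}
\end{equation}
We write $b(f),W(f),V(f)$ for the limits of these quantities when $X=\sum_jf(\lambda_j)$. We write $\mu$ for the limit of the mean eigenvalue distribution in the same model, which exists by Lemma \ref{mean} below. For any admissible atom, set
\[
S_n[f]=\sum_{j=1}^nf(\lambda_j)-n\int f\,d\mu .
\]
A real matrix has a conjugation invariant spectrum, so for $\beta=1$ nothing is lost by taking $\tau$ to be conjugation invariant.

\begin{theorem}\label{main}
For every test function $f$ the limits $b(f),W(f),V(f)$ exist. Let $\xi$ be an admissible atom, and if $\beta=1$ let $\tau$ be conjugation invariant. Then
\[
\frac{S_n[f]}{\sqrt n}\ \longrightarrow\ 2\Re\big(b(f)\xi\big)+\sigma\mathcal N,
\qquad
\sigma^2=\frac2\beta V(f)+\big(\E|\xi|^4-1\big)W(f),
\]
in distribution and with convergence of the first two moments. Here $\mathcal N$ is a standard real normal variable independent of $\xi$. If $f\in C^2_c$, then $b(f)=\int\partial_zf\,d\mu$.
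\end{theorem}

The first summand comes from the main diagonal, which translates the whole spectrum. All other diagonals are felt only through $\beta$ and the fourth moment. Since the means converge, one may equally well center by the expectation. The normal component is always present:

\begin{theorem}\label{pos}
If $\tau\ne0$, then $V(f)>0$.
\end{theorem}

Take $f(\lambda)=\log|\lambda|$. Then $b(f)=0$, because $|\det T_n|$ is even in $(a_k)$. Reversing the columns turns a Toeplitz matrix into a Hankel matrix, so we obtain:

\begin{corollary}
Let $H_n$ be an $n\times n$ Toeplitz or Hankel matrix whose $2n-1$ defining entries are independent copies of an admissible atom. Then
\[
n^{-1/2}\Big(\log|\det H_n|-\frac n2\log n-n\int\log|z|\,d\mu(z)\Big)
\]
converges in distribution to a centered normal variable of positive variance.
\end{corollary}

The plan of the proof is that of \cite{Ko}: pass to log-determinants, then swap the atoms for normal ones to fourth order. The resolvent expansion used there is not available here. Changing one diagonal is a perturbation of high rank and of norm about $n^{-1/2}$, far larger than our lower bound on the least singular value. Instead we show that the log-determinant is almost additive when the sequence of Fourier coefficients of $(a_k)$ is cut in two. The statistic then becomes a sum of terms, each involving a short window of Fourier coefficients. We swap inside pairs of windows, and the smoothness needed for Taylor expansion is supplied by the atoms that are not being swapped.

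Several ingredients come from elsewhere. The sine kernel representation is that of Sen and Vir\'ag \cite{SV}. The low numerical rank of its off-diagonal blocks is familiar from fast Toeplitz solvers \cite{MRT,CG}. Lemma \ref{inv}(ii) is a complex symmetric relative of the fractional moment bound in \cite{AM}. Splitting off a smooth part of the atom and integrating by parts follows Bally and Caramellino \cite{BC}. Chen and Hannan \cite{CH} and Fay and Soulier \cite{FS} used Edgeworth expansions for a fixed number of Fourier coefficients to study the periodogram, where a fourth moment correction also appears. We need such an estimate for more than $\sqrt n$ coefficients at once.

Some questions remain. Our proof does not cover discrete atoms such as random signs, or indicator test functions. We also have no closed formula for $V$ or $W$.

Section 2 reduces $S_n[f]$ to a polynomial statistic of the Fourier coefficients. Section 3 finds the limit of such statistics, and proves Theorems \ref{main} and \ref{pos} in turn.

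\section{Reduction to Polynomial Statistics}

\subsection{Preliminary Reductions}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $1\le p<\infty$. The point $z$ ranges over a fixed compact set containing the support of $\tau$. Constants may depend on this set, on the total variation of $\tau$, on $\xi$ and on $p$. The law of a vector of independent standard complex normals, in any dimension, is denoted $\gamma$. We write $\gamma(h)$ and $\|h\|_{p,\gamma}$ for means and norms under $\gamma$.

Put $N=2n$ and $\omega=e^{2\pi i/N}$. Adjoin one more independent atom $a_n$, so that $a=(a_k)$ is indexed by $\Z/N\Z$, and define
\[
x_j=N^{-1/2}\sum_ka_k\omega^{jk},\qquad j\in\Z/N\Z .
\]
The map $a\mapsto x$ is unitary, and $\|x_j\|_p\le C$ by the Marcinkiewicz--Zygmund inequality. For $m\ge1$, $L=2m$ and $y\in\C^L$, define an $m\times m$ Toeplitz matrix and its linear statistic by
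\[
T_m(y)_{st}=\frac{\sqrt2}{L}\sum_{j=1}^Ly_je^{-2\pi ij(s-t)/L},\qquad
F_m(y)=\int\log|\det(T_m(y)-z)|\,d\tau(z).
\]
Lemma \ref{inv} will show that the integral converges absolutely, almost surely, for all the random $y$ we use. Fourier inversion gives $T_n(x)=T_n$, and so by \eqref{test} we have Girko's formula $\sum_jf(\lambda_j)=F_n(x)$.

A cyclic shift of $y$ conjugates $T_m(y)$ by a diagonal unitary matrix, so $F_m$ is invariant under cyclic shifts. Similarly, $T_m(\bar y_L,\dots,\bar y_1)$ is diagonally similar to the entrywise conjugate of $T_m(y)$. Thus, if $\tau$ is conjugation invariant,
\begin{equation}\label{sym}
F_m(\bar y_L,\dots,\bar y_1)=F_m(y_1,\dots,y_L).
\end{equation}

Let $U$ be the $L\times m$ isometry with entries $U_{jt}=L^{-1/2}e^{2\pi ij(t-(m+1)/2)/L}$, and let $Y=\operatorname{diag}(\sqrt2y_j-z)$. Then $T_m(y)-z=U^*YU$. The projection $\Pi_L=UU^*$ is real. Its diagonal entries are $1/2$, and for $j\ne k$,
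\[
(\Pi_L)_{jk}=\sin\Big(\frac{\pi(j-k)}2\Big)\,\kappa_L(j-k),\qquad \kappa_L(t)=\frac1{L\sin(\pi t/L)} .
\]
For any real $L\times L$ orthogonal projection $\Pi$, define
\[
M=\Pi Y\Pi+1-\Pi,\qquad G=\Pi M^{-1}.
\]
Both matrices equal their transposes, and
\begin{equation}\label{Gid}
M^{-1}=G+1-\Pi,\qquad \Pi G=G\Pi=G,\qquad \Pi YG=GY\Pi=\Pi .
\end{equation}
When $\Pi=\Pi_L$ we have $\det M=\det(T_m(y)-z)$.

We need three lemmas. The first controls the inverse.

\begin{lemma}\label{inv}
The following bounds hold uniformly in $L$, $\Pi$ and $z$.
\begin{enumerate}
\item[(i)] If $L\le N$ and $y=(x_{u+1},\dots,x_{u+L})$, then $\big\|\log(2+\|M^{-1}\|)\big\|_p\le C\log N$.
\item[(ii)] If the $y_j$ are independent, with densities on $\C$ bounded by $C_0$, then $\E|G_{jk}|^{1/2}\le C(C_0)$ for all $j,k$.
\end{enumerate}
\end{lemma}

\pf
The polynomial $\det M$ in the variables $y_j$ is nonzero, since it equals $1$ when $Y=1$. It is affine in each variable, because $\partial_jM=\sqrt2\,\Pi e_je_j^T\Pi$ has rank at most one. Differentiating twice and using $G=G^T$, we get
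\begin{equation}\label{hess}
\partial_j\log\det M=\sqrt2\,G_{jj},\qquad \partial_j\partial_k\log\det M=-2G_{jk}^2 .
\end{equation}
For any nonzero polynomial $q$,
\begin{equation}\label{quot}
\partial_j\partial_k\log q=\frac{\partial_j(\partial_kq)}{\partial_kq}\cdot\frac{\partial_kq}{q}-\frac{\partial_jq}{q}\cdot\frac{\partial_kq}{q},
\end{equation}
where the right side is read as zero if $\partial_kq\equiv0$. A nonzero polynomial in independent variables without point masses is almost surely nonzero. Each quotient in \eqref{quot} is a logarithmic derivative in one variable. If the degree in that variable is at most $D$, the quotient has modulus at most $D/t$, unless the variable lies within distance $t$ of one of at most $D$ roots. These roots depend only on the other variables.

In case (ii) take $D=1$. This gives $\mathbf P(|G_{jk}|>1/t)\le Ct^2$, which suffices.

In case (i) regard $\det M$ as a polynomial in $a$, and take $D=N$. By condition (b), outside an event of probability $CN^3t^c$ the Hessian of $\log\det M$ with respect to $a$ has Hilbert--Schmidt norm at most $2N^3/t^2$. The holomorphic Hessian with respect to $x$ has the same norm, as the change of variables is unitary. By \eqref{hess} and \eqref{Gid} we then have $|G_{jk}|\le N^{3/2}/t$ and $\|M^{-1}\|\le1+N^{5/2}/t$. Integrating this tail bound proves (i).
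\done

The second lemma says that the projections $\Pi_L$ of different sizes agree up to a matrix of small rank and a very small error.

\begin{lemma}\label{rank}
Let $L'\le L$ be even, let $B\subset\{1,\dots,L\}$ consist of $L'$ consecutive integers, and let $J:\C^B\to\C^L$ be the inclusion. Put $d_j=\dist(j+L\Z,B)$. For every integer $R\ge1$, the matrix $\Gamma=\Pi_LJ-J\Pi_{L'}$ can be written as $\Gamma_0+\Gamma_1$, where
\[
\operatorname{rank}\Gamma_0\le CR\log L',\qquad |(\Gamma_1)_{jk}|\le4\cdot2^{-R}\min(1,L'/d_j)^R .
\]
\end{lemma}

\pf
For $k\in B$ we have $\Gamma_{jk}=\sin(\pi(j-k)/2)\,\phi_j(k)$, where
\[
\phi_j(\zeta)=\kappa_L(j-\zeta)-\mathbf 1_{j\in B}\,\kappa_{L'}(j-\zeta).
\]
If $j\in B$, the two poles at $\zeta=j$ cancel. So in all cases the poles of $\phi_j$ are integers outside $B$.

For a real number $c$ in the convex hull of $B$, let $r(c)=\dist(c,\Z\setminus B)\in[1,L']$ and $r_j=\max(r(c),d_j)$. The inequality $|\sin\pi u|\ge2\dist(u,\Z)$ holds for complex $u$, and gives $|\kappa_L(t)|\le1$ whenever $\dist(t,L\Z)\ge1/2$. Hence $\phi_j$ is analytic and bounded by $2$ on the disc $|\zeta-c|\le r_j/2$. (If $j\in B$, use the maximum principle on $|\zeta-j|\le1/2$.)

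By letting the lengths grow geometrically away from the two ends, divide $B$ into $O(\log L')$ pieces, each contained in a set $\{|k-c|\le r(c)/4\}$. On each piece replace $\phi_j(k)$ by its Taylor polynomial at $c$ of degree $R-1$. The sine factor has rank two, so each piece contributes rank at most $2R$. This defines $\Gamma_0$. By Cauchy's estimates the error is at most $4(r(c)/2r_j)^R$.
\done

\begin{lemma}\label{det}
Let $A,A'$ be $L\times L$ matrices which, together with their inverses, have norm at most $K$. If $A-A'$ is the sum of a matrix of rank at most $r$ and a matrix of norm at most $\eta$, then
\[
\big|\log|\det A|-\log|\det A'|\big|\le r\log(1+2K^2)+L\log(1+K\eta).
\]
\end{lemma}

\pf
The singular values $s_k$ of $X=A'^{-1}(A-A')$ are at most $2K^2$, and all but $r$ of them are at most $K\eta$. Apply $|\det(1+X)|\le\prod_k(1+s_k)$, and then exchange $A$ and $A'$.
\done

\subsection{Approximate Additivity}

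For a function $h$ on $\C^\ell$ with $\ell\le N$, write
\[
h_u=h(x_{u+1},\dots,x_{u+\ell}),\qquad \Sigma[h]=\sum_{u\in\Z/N\Z}h_u,\qquad \Sigma^\circ[h]=\Sigma[h]-N\gamma(h).
\]
For $y\in\C^{2m}$ and $y'\in\C^{2m'}$, the cost of a cut is
\[
E_{m,m'}(y,y')=F_{m+m'}(y,y')-F_m(y)-F_{m'}(y').
\]

\begin{proposition}\label{glue}
If $m+m'\le n$, then for every $u$,
\[
\|(E_{m,m'})_u\|_p\le C\log^3N,\qquad \|E_{m,m'}\|_{p,\gamma}\le C\log^3(2m+2m').
\]
\end{proposition}

\pf
Let $L=2m+2m'$. Form $M$ from $\Pi=\Pi_L$ and $M'$ from $\Pi'=\Pi_{2m}\oplus\Pi_{2m'}$, using the same $Y$. Then
\[
E_{m,m'}=\int\big(\log|\det M|-\log|\det M'|\big)\,d\tau(z),
\]
\[
M-M'=(\Pi-\Pi')Y\Pi+\Pi'Y(\Pi-\Pi')-(\Pi-\Pi').
\]
Put $K=L+\|Y\|+\|M^{-1}\|+\|M'^{-1}\|$. Apply Lemma \ref{rank} to the first $2m$ and to the last $2m'$ columns of $\Pi-\Pi'$. It shows that $M-M'$ is a matrix of rank at most $CR\log L$ plus a matrix of norm at most $CK^22^{-R}$.

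With $R=\lceil4\log_2K\rceil$, Lemma \ref{det} bounds the integrand by $C\log^3K$. Lemma \ref{inv}(i) and Minkowski's inequality now give the first estimate. The second is the special case of complex normal atoms with $n=m+m'$.
\done

An almost additive sequence is almost linear, in the following sense.

\begin{lemma}\label{lin}
Let $v_1,\dots,v_n$ lie in a normed space, with $\|v_{m+m'}-v_m-v_{m'}\|\le D$ whenever $m+m'\le n$. Then $\|v_m/m-v_n/n\|\le3D/m$ for all $m\le n$.
\end{lemma}

\pf
Subtracting $mv_n/n$ from $v_m$, we may assume $v_n=0$. Let $H=\max_m\|v_m\|$. Since $\|v_m+v_{n-m}\|\le D$, some $k\le n/2$ has $\|v_k\|\ge H-D$ (the case $n=1$ being trivial). Then $2(H-D)\le\|v_{2k}\|+D\le H+D$, so $H\le3D$.
\done

This identifies the centering.

\begin{lemma}\label{mean}
The mean eigenvalue distributions $\mu_m$ of $T_m$ with complex normal atoms converge weakly to a probability measure $\mu$. For every test function,
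\[
\Big|\frac{\gamma(F_m)}m-\int f\,d\mu\Big|\le\frac{C\log^3(2m)}m .
\]
\end{lemma}

\pf
By Proposition \ref{glue} and Lemma \ref{lin},
\[
\big|\gamma(F_m)/m-\gamma(F_k)/k\big|\le C\log^3(2m)/m\qquad(m\le k\le2m).
\]
Summing over doublings shows that $\gamma(F_m)/m$ converges at the stated rate. It remains to identify the limit.

Taking $\tau=\delta_z$, we see that the potentials $u_m(z)=\int\log|\lambda-z|\,d\mu_m(\lambda)$ converge locally uniformly to a locally bounded subharmonic function $u$. Schur's inequality gives $\int|\lambda|^2d\mu_m\le1$. Hence $\mu_m=\Delta u_m/2\pi$ converges weakly to the probability measure $\mu=\Delta u/2\pi$, and $u_m$ converges as a distribution to the potential of $\mu$. Subharmonic functions that agree almost everywhere are equal, so $u$ is this potential. Finally, $\gamma(F_m)/m=\int u_m\,d\tau\to\int u\,d\tau=\int f\,d\mu$.
\done

\subsection{A Four Moment Estimate for Fourier Coefficients}

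For complex normal atoms, disjoint windows of $x$ are independent. The next lemma replaces this fact for general atoms. It is essential below that the first power of $r$ is smaller than $2$.

\begin{lemma}\label{four}
Let $\Lambda=-\Lambda\subset\Z/N\Z$ have $r\le N^{3/5}$ elements, and suppose that no three of them, repetitions allowed, sum to zero. Let $\Phi$ be a bounded measurable real function of $(x_j)_{j\in\Lambda}$. Let $\E_0$ denote expectation for standard normal atoms in $\K$. Then
\[
|\E\Phi-\E_0\Phi|\le C\frac{r^{3/2}}{N}\big(\E_0\Phi^2\big)^{1/2}+C\frac{r^{5/2}}{N^{3/2}}\sup|\Phi| .
\]
\end{lemma}

\pf
We may assume that $\sup|\Phi|=1$, $r\ge1$ and $N$ is large. Put $\epsilon=r^{3/2}/N$ and $\epsilon'=r^{5/2}/N^{3/2}$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor.

Let $P$ be the real orthogonal projection with entries $P_{kl}=N^{-1}\sum_{j\in\Lambda}\omega^{j(k-l)}$. It acts on the first factor of $\K^N=\R^N\otimes\R^\beta$, and as a function of the atoms $\Phi(a)=\Phi(Pa)$. The vectors $p_k=Pe_k$ satisfy $|p_k|^2=r/N$ and
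\[
\Big|\sum_kp_k^{\otimes q}\Big|^2=\sum_{k,l}P_{kl}^q=N^{2-q}\,\#\{(j_1,\dots,j_q)\in\Lambda^q:\ j_1+\dots+j_q=0\}.
\]
In particular,
\begin{equation}\label{tens}
\sum_kp_k^{\otimes3}=0,\qquad \Big|\sum_kp_k^{\otimes4}\Big|\le\epsilon .
\end{equation}

For $0\le s\le1$, let $\E_s$ refer to independent atoms, each of which is a copy of $\xi$ with probability $s$ and is standard normal otherwise. Let $\Psi(a)$ be the average of $\Phi(a+N^{-10}g')$ over a standard normal vector $g'\in\K^N$. Then $\Psi(a)=\Psi(Pa)$, and $|D^q\Psi|\le CN^{60}$ for $q\le5$.

\medskip
\textit{Step 1: integration by parts.} We claim that for every vector $v$ and every tensor $t$ of order $1\le q\le5$,
\begin{align}
|\E_s\Phi(a+v)-\E_s\Phi(a)|&\le C(|v|+N^{-10}),\label{shift}\\
|\E_s\langle D^q\Psi,t\rangle|&\le C\,|P^{\otimes q}t|\,\big((\E_s\Psi^2)^{1/2}+N^{-10}\big).\label{ibp}
\end{align}
We also claim that \eqref{ibp} remains true if one atom is frozen at an arbitrary value on both sides.

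Let $\rho(y)$ be the probability density proportional to $(r_0^2-|y-y_0|^2)_+^{10}$, supported on the ball in condition (c). Then $\int|\partial^\alpha\rho|^2/\rho<\infty$ for $|\alpha|\le5$. The law of $\xi$ and the normal law both dominate $\pi_0\rho$ for some $\pi_0>0$. So we may sample $a$ by first choosing a set $I$, which contains each unfrozen index independently with probability $\pi_0$, and then drawing the atoms in $I$ from $\rho$ and the others from a residual law.

We use the matrix Chernoff bound \cite[Theorem 1.1]{Tr}. It states that if the $X_k$ are independent positive semidefinite $r\times r$ matrices of norm at most $\kappa$, and $\sum\E X_k\ge\lambda$, then $\sum X_k\ge\lambda/2$ with probability at least $1-re^{-\lambda/(8\kappa)}$. Apply this on the range of $P$ to $X_k=\mathbf 1_{k\in I}\,p_kp_k^T$, with $\kappa=r/N$ and $\lambda=\pi_0/2$. If $\mathbf 1_I$ is the coordinate projection, we get $P\mathbf 1_IP\ge(\pi_0/4)P$ outside an event of probability $e^{-N^{1/3}}$. That event is absorbed by the terms $N^{-10}$.

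For any other $I$, put $\mathcal R=\mathbf 1_IP(P\mathbf 1_IP)^{-1}P$, with the inverse taken on the range of $P$. Then $P\mathcal R=P$, $\mathcal RP=\mathcal R$ and $\|\mathcal R\|\le C$, and the range of $\mathcal R$ is supported on $I$. Consequently
\[
\langle D^q\Psi,t\rangle=\langle D^q\Psi,\mathcal R^{\otimes q}t\rangle=\sum_{|\alpha|=q}c_\alpha\partial^\alpha\Psi,
\qquad \sum_\alpha c_\alpha^2\le C|P^{\otimes q}t|^2,
\]
where only atoms in $I$ are differentiated. Condition on $I$ and on the other atoms, and integrate by parts. The conditional expectation becomes that of
\[
(-1)^q\,\Psi\sum_\alpha c_\alpha H_\alpha,\qquad H_\alpha=\prod_{k\in I}\frac{\partial^{\alpha_k}\rho(a_k)}{\rho(a_k)} .
\]
Each factor with $\alpha_k\ne0$ is centered and has bounded second moment. So two of the $H_\alpha$ are orthogonal unless they involve the same set of indices $k$, and each set belongs to $O(1)$ multi-indices. Thus $\|\sum c_\alpha H_\alpha\|_2\le C|P^{\otimes q}t|$, and Cauchy--Schwarz gives \eqref{ibp}.

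For \eqref{shift}, note that $\Phi(a+v)=\Phi(a+\mathcal Rv)$. The case $q=1$ of the last bound shows that translation by $\mathcal Rv$ moves $\rho^{\otimes I}$ by at most $C|v|$ in $L^1$.

\medskip
\textit{Step 2: swapping.} Let $\phi_k(y)$ be the $\E_s$-mean of $\Psi$ with $a_k$ frozen at $y$. If $g$ is standard normal in $\K$, then
\[
\frac d{ds}\E_s\Psi=\sum_k\big(\E\phi_k(\xi)-\E\phi_k(g)\big).
\]
By the frozen form of \eqref{ibp}, $\sup|D^5\phi_k|\le C(r/N)^{5/2}$. Put $m_q=\E\xi^{\otimes q}-\E g^{\otimes q}$, viewing $\K$ as $\R^\beta$. Since $m_1=m_2=0$, Taylor's formula gives
\[
\E\phi_k(\xi)-\E\phi_k(g)=\sum_{q=3,4}\frac1{q!}\langle D^q\phi_k(0),m_q\rangle+O\big((r/N)^{5/2}\big).
\]
With the same error we may replace $D^q\phi_k(0)$ by $\E_sD^q\phi_k(a_k)$. For $q=3$ this uses $\E_sa_k=0$. All terms are now expectations under one measure, and summing over $k$ yields
\[
\frac d{ds}\E_s\Psi=\sum_{q=3,4}\frac1{q!}\,\E_s\Big\langle D^q\Psi,\ \sum_ke_k^{\otimes q}\otimes m_q\Big\rangle+O(\epsilon').
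\]
By \eqref{tens} and \eqref{ibp}, the term $q=3$ vanishes and the term $q=4$ is at most $C\epsilon((\E_s\Psi^2)^{1/2}+N^{-10})$ in modulus.

Applying \eqref{shift} to $\Phi$ and $\Phi^2$, and using Jensen's inequality, we have $|\E_s\Psi-\E_s\Phi|\le CN^{-9}$ and $\E_s\Psi^2\le\E_s\Phi^2+CN^{-9}$. Integrating in $s$ therefore gives
\begin{equation}\label{boot}
\sup_s|\E_s\Phi-\E_0\Phi|\le C\epsilon\sup_s(\E_s\Phi^2)^{1/2}+C\epsilon'.
\end{equation}
The same estimate for $\Phi^2$ shows that $\E_s\Phi^2\le\E_0\Phi^2+C(\epsilon+\epsilon')$. Insert this in \eqref{boot}. Since $\epsilon(\epsilon+\epsilon')^{1/2}\le2\epsilon'$, the lemma follows.
\done

\begin{proposition}\label{window}
Let $4\ell\le N^{3/5}$, and let $h:\C^\ell\to\R$ be measurable, with $\|h\|_{1000,\gamma}+\max_u\|h_u\|_{1000}\le H\log^3N$. Then
\[
\|\Sigma^\circ[h]\|_2\le CN^{1/2}\ell^{3/4}\|h\|_{4,\gamma}+C_HN^{0.26}\ell^{5/4},
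\]
where $C$ depends only on $\xi$, and $C_H$ only on $\xi$ and $H$.
\end{proposition}

\pf
Put $K=N^{0.01}$. By Markov's inequality, $h\mathbf 1_{|h|>K}$ has $L^2$ norm at most $C_HN^{-4}$, both under $\gamma$ and in each window. We discard this part and center the rest. So we may assume that $|h|\le2K$ and $\gamma(h)=0$, at the cost of doubling $\|h\|_{4,\gamma}$.

Call $u$ \textit{regular} if $\dist(iu,N\Z)>3\ell$ for $i=1,2,3$. Call the pair $(u,v)$ \textit{regular} if $\dist(iu+i'v,N\Z)>3\ell$ for all integers $i,i'$ with $1\le|i|+|i'|\le3$. There are $O(\ell)$ irregular points and $O(\ell N)$ irregular pairs. The irregular points contribute at most $C\ell K$ to $\Sigma[h]$, and we drop them.

For a regular pair, the four sets $\pm\{u+1,\dots,u+\ell\}$ and $\pm\{v+1,\dots,v+\ell\}$ are disjoint. Under $\E_0$ the two windows therefore consist of independent standard complex normals, for either value of $\beta$. A sum of three elements of the union $\Lambda$ of these sets is within $3\ell$ of some $iu+i'v$, where $i+i'$ is odd and $|i|+|i'|\le3$. Such a sum is nonzero. Lemma \ref{four} thus gives
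\[
|\E h_uh_v|\le C\ell^{3/2}N^{-1}\|h\|_{2,\gamma}^2+C\ell^{5/2}N^{-3/2}K^2 .
\]
In the same way, for a regular point $u$,
\[
\E h_u^2\le C\|h\|_{4,\gamma}^2+C\ell^{5/2}N^{-3/2}K^2 .
\]
Use the first bound for regular pairs, and the second with Cauchy--Schwarz for irregular pairs of regular points. The second moment of the remaining sum is then at most $CN\ell^{3/2}\|h\|_{4,\gamma}^2+CN^{1/2}\ell^{5/2}K^2$.
\done

\subsection{Summing over Scales}

We can now state the conclusion of this section.

\begin{proposition}\label{reduce}
For every test function $f$ and every $\delta>0$ there are an integer $\ell$ and a real polynomial $h$ in $y_1,\bar y_1,\dots,y_\ell,\bar y_\ell$ such that, for every admissible atom,
\[
\limsup_{n\to\infty}\,n^{-1/2}\big\|S_n[f]-\Sigma^\circ[h]\big\|_2\le C\delta .
\]
The polynomial does not depend on the atom. If $\tau$ is conjugation invariant, $h$ can be chosen with the symmetry \eqref{sym}.
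\end{proposition}

\pf
Put $A_m=\Sigma^\circ[F_m]/(2m)$. We have
\[
\Sigma[F_{m+m'}]-\Sigma[F_m]-\Sigma[F_{m'}]=\Sigma[E_{m,m'}],
\]
and by Proposition \ref{glue} the right side has $L^2$ norm at most $CN\log^3N$. By cyclic invariance, $\Sigma[F_n]/(2n)=\sum_jf(\lambda_j)$. Lemma \ref{lin}, applied in $L^2$, and Lemma \ref{mean} now give
\[
\|S_n[f]-A_m\|_2\le C(n/m)\log^3N .
\]
Let $m_1$ be the largest power of two not exceeding $n^{5/9}$. Then $\|S_n[f]-A_{m_1}\|_2=o(\sqrt n)$.

For a power of two $m<m_1$ we use the identity $A_{2m}-A_m=\Sigma^\circ[E_{m,m}]/(4m)$. Propositions \ref{glue} and \ref{window}, with $\ell=4m$, show that for large $n$,
\[
\|A_{2m}-A_m\|_2\le C\sqrt n\,m^{-1/4}\log^3(4m)+Cn^{0.26}m^{1/4}.
\]
Summed over these $m$, the second terms contribute $O(n^{0.4})$. Hence for each fixed power of two $m_0$,
\[
\limsup_{n\to\infty}\,n^{-1/2}\|S_n[f]-A_{m_0}\|_2\le Cm_0^{-1/4}\log^3(4m_0).
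\]
Choose $m_0$ with $m_0^{-1/4}\log^3(4m_0)\le\delta$, and set $\ell=2m_0$.

Polynomials are dense in $L^4(\gamma)$, so we can choose $h$ with $\ell^{3/4}\|F_{m_0}/\ell-h\|_{4,\gamma}\le\delta$. If \eqref{sym} holds, symmetrizing $h$ does not increase this norm. By Lemma \ref{inv}(i), the fixed function $F_{m_0}/\ell-h$ satisfies the hypothesis of Proposition \ref{window} with $H$ independent of $n$. Therefore $\|A_{m_0}-\Sigma^\circ[h]\|_2\le C\delta\sqrt n+o(\sqrt n)$.
\done

\section{The Central Limit Theorem}

\subsection{Preliminary Calculations and Background}

Given linear forms $l_1,\dots,l_q$ in a centered normal vector, their \textit{Wick product} is the polynomial
\[
{:}\,l_1\cdots l_q\,{:}\ =\sum_\pi(-1)^{|\pi|}\prod_{\{i,j\}\in\pi}\E[l_il_j]\prod_{i\text{ unpaired}}l_i ,
\]
where $\pi$ runs over all partial pairings. It is multilinear in the $l_i$, and it factors over independent groups of forms. Being a polynomial, it may be evaluated at a vector that is not normal.

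Write $y^+=y$ and $y^-=\bar y$. Every polynomial on $\C^\ell$ is a linear combination of the Wick monomials ${:}\,y_{r_1}^{\epsilon_1}\cdots y_{r_q}^{\epsilon_q}\,{:}$ formed with respect to $\gamma$. Two of these are orthogonal in $L^2(\gamma)$ unless they have the same number of plus signs and the same number of minus signs.

Fix a real polynomial $h$ on $\C^\ell$. In this subsection and the next, constants in statements about $h$ may depend on $h$. Decompose
\[
h=\gamma(h)+2\Re\sum_r\alpha_ry_r+\sum_{r,s}c_{rs}(y_r\bar y_s-\delta_{rs})+h',
\]
where $h'$ collects the Wick monomials of degree at least three, and those of degree two with equal signs. Define
\[
\alpha=\sum_r\alpha_r,\qquad \psi(\theta)=\sum_{r,s}c_{rs}e^{2\pi i(r-s)\theta},\qquad w=\int_0^1\psi^2,\qquad v=\sum_{|u|<\ell}\E[h'_0h'_u].
\]
The function $\psi$ is real, and $v$ is computed for an infinite sequence of independent standard complex normals. For $N\ge2\ell$, summing over $u$ gives the exact formula
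\begin{equation}\label{dec}
\Sigma^\circ[h]=2\sqrt N\,\Re(\alpha a_0)+\sum_k\psi(k/N)(|a_k|^2-1)+\Sigma[h'].
\end{equation}
For complex normal atoms, $\Sigma[h']$ has variance $Nv$ and is orthogonal to $a_0$, $\bar a_0$ and every $|a_k|^2-1$. So for $X=\Sigma^\circ[h]$ the parameters \eqref{param} are
\begin{equation}\label{hpar}
b_n(X)=\sqrt2\,\alpha,\qquad W_n(X)=2w,\qquad V_n(X)=2v .
\end{equation}

The last term of \eqref{dec} is essentially multilinear in the atoms.

\begin{lemma}\label{multi}
There is a real polynomial $Q$ of bounded degree and without constant term, depending only on $h$ and $N$, with these properties:
\begin{enumerate}
\item[(i)] each monomial of $Q$ is a product of factors $a_k$ or $\bar a_k$ with distinct indices;
\item[(ii)] for each $k$, the squared moduli of the coefficients of the monomials involving $k$ have sum $O(1)$;
\item[(iii)] $\|\Sigma[h']-Q(a)\|_2=O(1)$ for every admissible atom.
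\end{enumerate}
\end{lemma}

\pf
Consider one Wick monomial of $h'$, of degree $q$. For normal atoms in $\K$, all but $O(1)$ windows have law $\gamma$. In these windows the Wick products with respect to $\gamma$ and with respect to the normal atoms are the same polynomial. Each of the other windows contributes $O(1)$ in $L^2$ under either convention. Up to this error, multilinearity shows that the sum over $u$ equals
\begin{equation}\label{wick}
N^{1-q/2}\sum_{\epsilon_1k_1+\dots+\epsilon_qk_q=0}\omega^{\sum_i\epsilon_ir_ik_i}\ {:}\,a_{k_1}^{\epsilon_1}\cdots a_{k_q}^{\epsilon_q}\,{:}\,,
\end{equation}
with the constraint taken modulo $N$. Let $Q$ collect the terms with distinct indices, over all monomials of $h'$. This gives (i). At most $qN^{q-2}$ of the tuples contain a given $k$, which gives (ii).

For (iii), fix a partition of $\{1,\dots,q\}$ with at least one block of size two or more, and sum over the tuples whose pattern of equal indices is this partition. The Wick product has one factor for each block, and each factor is a polynomial in a single atom. Split each factor into its mean and its centered part. By condition (a), the mean vanishes for blocks of size one or two.

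Consider a resulting term with $b_1$ centered factors and $b_2$ means, and put $d=q-b_1-2b_2$. A centered block of size $s$ contributes $s-1$ to $d$, and a mean block of size $s\ge3$ contributes $s-2$. Hence $d\ge1$.

Products of centered factors on different index sets are orthogonal. For each choice of the $b_1$ centered indices there are at most $N^{b_2}$ choices of the others. So if $\nu$ is the number of allowed tuples, the contribution to \eqref{wick} has squared $L^2$ norm at most $CN^{2-q}N^{b_2}\nu$.

Always $\nu\le N^{b_1+b_2}$, so this is at most $CN^{2-d}$, which is bounded if $d\ge2$. If some block has odd size, its index has a nonzero coefficient in the constraint. Then $\nu\le qN^{b_1+b_2-1}$, and the bound improves to $CN^{1-d}\le C$. The only case left is $d=1$ with all blocks even, which forces $q=2$ and $k_1=k_2$. There $\epsilon_1=\epsilon_2$ by the definition of $h'$, so $2k_1=0$ and $\nu\le2$.
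\done

\subsection{Polynomial Statistics: Proof of Theorem \ref{main}}

\begin{proposition}\label{poly}
Let $h$ be as above, with the symmetry \eqref{sym} if $\beta=1$. Then
\[
N^{-1/2}\Sigma^\circ[h]\ \longrightarrow\ 2\Re(\alpha\xi)+\Big(\frac2\beta v+(\E|\xi|^4-1)w\Big)^{1/2}\mathcal N
\]
in distribution and with convergence of the first two moments, where $\mathcal N$ is independent of $\xi$.
\end{proposition}

\pf
Put
\[
Z=N^{-1/2}\Big(Q(a)+\sum_k\psi(k/N)(|a_k|^2-1)\Big).
\]
By \eqref{dec} and Lemma \ref{multi}, our statistic equals $2\Re(\alpha a_0)+Z+o(1)$ in $L^2$. Replacing $a_0$ inside $Z$ by an independent copy changes $Z$ by $O(N^{-1/2})$ in $L^2$ and does not change its law. So it is enough to show that $Z$ is bounded in $L^4$ and has the stated normal limit.

A multilinear polynomial of bounded degree in independent centered vectors with bounded fourth moments has $L^4$ norm at most a constant times the $\ell^2$ norm of its coefficients. This follows from Burkholder's inequality by induction on the degree. In particular $\|Z\|_4\le C$.

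Next we swap, as in the invariance principles of \cite{Ro,MOO}. The variable $Z$ is an affine function of each of the independent vectors $(a_k,|a_k|^2-1)$. Replace these vectors one at a time by centered normal vectors $(g_k,t_k)$ with the same covariance. At each step, the coefficient of the vector being replaced is independent of it and has $L^4$ norm $O(N^{-1/2})$, by Lemma \ref{multi}(ii). By Taylor's formula with third order remainder, each step changes $\E e^{i\theta Z}$ by $O(|\theta|^3N^{-3/2})$. It therefore suffices to find the limit of
\begin{equation}\label{gauss}
N^{-1/2}\Sigma[h']+N^{-1/2}\sum_k\psi(k/N)t_k .
\end{equation}
Here $x$ is now the Fourier transform of the normal atoms $g_k$, and we have used Lemma \ref{multi}(iii) once more.

The second term of \eqref{gauss} is normal with variance $(\E|\xi|^4-1)w$. Write $t_k=\Re(\kappa g_k)+t'_k$, with $\kappa$ a constant and $t'$ independent of $g$. Since $\psi$ is a trigonometric polynomial of degree less than $\ell$, this term depends only on $t'$ and on the $x_j$ with $|j|<\ell$. Remove from $\Sigma[h']$ the $O(1)$ windows that contain one of these indices or the index $n$. The two terms of \eqref{gauss} are then independent.

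If $\beta=2$, the $x_j$ are independent standard complex normals. The first term is thus a normalized sum of $N-O(1)$ consecutive terms of a centered stationary $\ell$-dependent sequence with all moments finite. Such a sum converges to the centered normal law whose variance is the sum of the autocovariances \cite{HR}, which here is $v$.

If $\beta=1$, then $x_1,\dots,x_{n-1}$ are independent standard complex normals and $x_{-j}=\bar x_j$. The symmetry \eqref{sym} passes from $h$ to $h'$ and gives $h'_{-u-\ell-1}=h'_u$. So we have twice a sum of $N/2-O(1)$ terms of the same stationary sequence, and the limiting variance is $2v$.
\done

\noindent\textbf{Proof of Theorem \ref{main}:}
Let $h^{(i)}$ be the polynomial of Proposition \ref{reduce} for $\delta=1/i$, with parameters $\alpha^{(i)},w^{(i)},v^{(i)}$.

First take complex normal atoms. The quantities $b_n(X)$, $W_n(X)^{1/2}$ and $V_n(X)^{1/2}$ are a coefficient and two norms of orthogonal projections of $X/\sqrt n$. Each is therefore $1$-Lipschitz in $X/\sqrt n\in L^2$, and each is unchanged when a constant is added to $X$. By Proposition \ref{reduce} and \eqref{hpar}, their values at $X=S_n[f]$ lie within $C/i+o(1)$ of $\sqrt2\alpha^{(i)}$, $(2w^{(i)})^{1/2}$ and $(2v^{(i)})^{1/2}$. So they form Cauchy sequences, the limits $b(f),W(f),V(f)$ exist, and
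\[
\sqrt2\,\alpha^{(i)}\to b(f),\qquad 2w^{(i)}\to W(f),\qquad 2v^{(i)}\to V(f).
\]

Now take any admissible atom. Convergence in distribution together with two moments is convergence in the quadratic Wasserstein metric. In that metric, the law of $n^{-1/2}S_n[f]$ is within $C/i+o(1)$ of the law of $\sqrt2N^{-1/2}\Sigma^\circ[h^{(i)}]$. Let $n\to\infty$, using Proposition \ref{poly}, and then let $i\to\infty$. This gives the limit in the theorem.

Finally, $a_0$ translates every eigenvalue by $a_0/\sqrt n$. For $f\in C_c^2$, Gaussian integration by parts therefore gives $b_n(S_n[f])=\int\partial_zf\,d\mu_n\to\int\partial_zf\,d\mu$.
\done

\subsection{Positivity of the Variance: Proof of Theorem \ref{pos}}

From here on the atoms are complex normal, so $x$ has law $\gamma$. We will force one block of Fourier coefficients to be nearly constant, and show that this changes the statistic in a way no quadratic polynomial can imitate. For this we need a version of Proposition \ref{glue} whose error does not grow with $n$.

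Let $L=2m\le N$ and $B=\{1,\dots,L\}$. Fix $\epsilon>0$, and let $\zeta_1,\dots,\zeta_L$ be uniform on the unit disc, independent of each other and of $x$. For $w\in\C$, let $x^w$ be obtained from $x$ by replacing $x_j$ with $w+\epsilon\zeta_j$ for all $j\in B$.

\begin{lemma}\label{local}
Uniformly in $n\ge m$ and in $w$ in a compact set,
\[
\E\big|F_n(x^w)-F_n(x)-F_m(x^w_B)+F_m(x_B)\big|\le C_\epsilon\log^3L .
\]
\end{lemma}

\pf
Fix $z$. Form $Y$ and $G$ from $x$ and $\Pi_N$, and form $G^0$ from $x_B$ and $\Pi_L$. Let $\tilde G$ and $\tilde G^0$ be the corresponding matrices for $x^w$. Put $D=\sqrt2\operatorname{diag}(x_j^w-x_j)_{j\in B}$. The ratios of the new determinants to the old ones, in the large and in the small model, are $\det A$ and $\det A^0$, where
\[
A=1+DG_{BB},\qquad A^0=1+DG^0 .
\]
The resolvent identity gives $A^{-1}=1-D\tilde G_{BB}$ and $(A^0)^{-1}=1-D\tilde G^0$.

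By Lemma \ref{inv}(ii), the entries of $G,\tilde G,G^0,\tilde G^0$ have bounded moments of order $1/2$, and so do those of $D$ and $Y$. Let $K$ be $2$ plus the sum of the norms of $A$, $A^0$ and their inverses. H\"older's inequality and the subadditivity of $t^{1/8}$ give $\E K^{1/8}\le CL^2$.

Let $J:\C^B\to\C^N$ be the inclusion, and put $\Gamma=\Pi_NJ-J\Pi_L$. From \eqref{Gid},
\[
G\Gamma(1-Y_BG^0)=GJ(1-Y_BG^0),\qquad (1-GY)\Gamma G^0=-(1-GY)JG^0 .
\]
Since $YJ=JY_B$, the right sides add up to $GJ-JG^0$. Hence
\[
A-A^0=DJ^T\big[G\Gamma(1-Y_BG^0)+(1-GY)\Gamma G^0\big].
\]
Insert $\Gamma=\Gamma_0+\Gamma_1$ from Lemma \ref{rank}, with $R=\lceil64\log_2L\rceil$. The part containing $\Gamma_0$ has rank at most $C\log^2L$.

Let $\eta$ be the norm of the part containing $\Gamma_1$. Each of its $L^2$ entries is a sum, over $j$ and $k$, of $O(1)$ terms. Each term is $(\Gamma_1)_{jk}$ times at most four factors with bounded moments of order $1/2$. Since $\sum_j\min(1,L/d_j)^2\le CL$, we get
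\[
\E\eta^{1/8}\le CL^2\sum_{j,k}|(\Gamma_1)_{jk}|^{1/8}\le CL^42^{-R/8}\le CL^{-4}.
\]
By Cauchy--Schwarz, $L\,\E\log(1+K\eta)\le CL\,\E(K\eta)^{1/16}\le C$. By Jensen's inequality, $\E\log K\le C\log L$. Lemma \ref{det} now gives $\E\big|\log|\det A|-\log|\det A^0|\big|\le C\log^3L$, and we integrate against $|\tau|$.
\done

\noindent\textbf{Proof of Theorem \ref{pos}:}
The function $f$ is locally integrable. Since $\Delta f=2\pi\tau$ is nonzero and compactly supported, $f$ is not almost everywhere equal to a polynomial of degree at most two on $\R^2$. So there is a real $\varphi\in C_c^\infty(\C)$ which is orthogonal to all such polynomials and satisfies $\int\varphi(w)f(\sqrt2w)\,d^2w=1$. By continuity we can fix $\epsilon>0$ so that
\[
\int\varphi(w)f(\sqrt2w+\lambda)\,d^2w\ge\frac12\qquad\text{for all }|\lambda|\le\sqrt2\,\epsilon .
\]

Define a function $\theta$ on $\C^L$ by
\[
\theta\,d\gamma=\int\varphi(w)\,\mathrm{Law}(x^w_B)\,d^2w .
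\]
It is bounded and compactly supported. If $q$ is a polynomial of degree at most two in $x$ and $\bar x$, then $\E q(x^w)$ is such a polynomial in $w$ and $\bar w$. Hence $\E[\theta(x_B)q(x)]=0$.

We have $T_m(x_B^w)=\sqrt2w+\epsilon T_m(\zeta)$ and $\|T_m(\zeta)\|\le\sqrt2$. The choice of $\epsilon$ therefore gives $\int\varphi(w)\,\E F_m(x_B^w)\,d^2w\ge m/2$. As $\int\varphi=0$, Lemma \ref{local} implies
\[
\E[\theta(x_B)F_n(x)]=\int\varphi(w)\,\E F_n(x^w)\,d^2w\ge\frac m2-C\log^3(2m).
\]
Fix $m$ so large that the right side is at least $1$. This choice does not depend on $n$.

By cyclic invariance, the same lower bound holds when $\theta$ is evaluated on any of $\lfloor n/m\rfloor$ disjoint blocks of length $L$. These copies of $\theta$ are independent and centered, hence orthogonal to each other. They are also orthogonal to $1$, $a_0$, $\bar a_0$ and every $|a_k|^2-1$. Bessel's inequality gives
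\[
nV_n(F_n(x))\ge\frac{\lfloor n/m\rfloor}{\|\theta\|_{2,\gamma}^2}.
\]
Thus $V(f)\ge1/(m\|\theta\|_{2,\gamma}^2)>0$.
\done

\end{document}
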